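\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amscd,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{f}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\spcl}{\mathrm{spcl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Tp}{\mathrm{T}(\mathbf{p})}
\newcommand{\Kp}{\mathscr{K}_{\mathbf{p}}}

\title[Categoricity of Shimura Varieties: A Direct Proof]{A Direct Proof of the Categoricity Theorem for Shimura Varieties}
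\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eterovi\'c's theorem says that the two-sorted structure of a Shimura variety is categorical in all infinite cardinalities exactly when two finite-index conditions on Galois representations hold. We prove it by constructing the isomorphisms directly, in one transfinite induction, with no quasiminimal classes or stability theory. The proof also shows that the second condition follows from the first, and that countable categoricity implies categoricity in every infinite cardinality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p:X^{+}\to S(\C)$ uniformise a connected pure Shimura variety of neat level $\Gamma$. Forget the complex structure of $X^{+}$, and keep only the Hecke operators and the special domains in its powers. Now take two maps $q:D\to S(F)$ and $q':D'\to S(F')$ with the same first-order properties as $p$, whose fibres are single $\Gamma$-orbits, and whose fields have the same transcendence degree. Must they fit into a square
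\begin{equation*}
\begin{CD}
D @>\xi>> D'\\
@VVqV @VVq'V\\
S(F) @>\sigma>> S(F')
\end{CD}
\end{equation*}
in which $\xi$ is an isomorphism of domains and $\sigma$ comes from a field isomorphism fixing the special points?

Daw and Harris \cite{DH} answered this question for curves. In arbitrary dimension, the main theorem of Eterovi\'c \cite[Theorem 8.7]{Et} states that a positive answer, for fields of infinite transcendence degree, is equivalent to two open image conditions called FIC1 and FIC2. His argument starts with quantifier elimination and a description of types. It then restricts $p$ to a Hecke-generic curve, whose existence rests on \cite{Ba}, and applies the categoricity theorem for quasiminimal classes \cite{BHHKK}. A second argument in \cite{Et} goes through superstability, local isolation and independent systems, after \cite{BHP}. The converse uses a theorem of Keisler. Our purpose is to prove the same equivalence (Theorem \ref{thm:main}) without these tools. We quote no result of \cite{Et}, and our outside inputs are classical facts about algebraic groups and Shimura varieties.

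The method is as follows. Splitting Mumford--Tate groups into simple factors shows that $D$ is freely generated by a basis $(y_{\alpha})$. Each $y_{\alpha}$ gives a point $\wh q(y_{\alpha})$ in a tower of special subvarieties, and it is enough to find a field isomorphism which takes all these points to points coming from $D'$. The latter are dense in the tower. So we can treat one $y_{\alpha}$ at a time, provided that $\wh q(y_{\alpha})$ has an open Galois orbit over its predecessors. For a suitable ordering of the basis, a commutator deduces this from FIC1. The same commutator gives FIC2.

We collect what we need about special domains in \S\ref{sec:special}, and introduce the towers and the finite-index conditions in \S\ref{sec:galois}. Bases are constructed in \S\ref{sec:structures}. Necessity is proved in \S\ref{sec:necessary} and sufficiency in \S\ref{sec:sufficient}.

Several of the ideas come from earlier work. The commutator is the one used by Bays, Hart, Hyttinen, Kes\"al\"a and Kirby to prove excellence \cite[Proposition 6.2]{BHHKK}. Their induction starts from homogeneity over models. We apply it to field automorphisms, and the simple factors let us start from FIC1 alone. Ordering a construction by the finite subsets of a transcendence basis goes back to Shelah's independent systems; see \cite{BHP}. In \S\ref{sec:necessary} we alter a model along a profinite fibre and count the results, as in \cite[\S4.1]{DH}, following Zilber. For a proof of the abstract quasiminimal theorem without excellence see \cite{Ha}, for a survey of covers see \cite{BV}, and for a recent use of the quasiminimal method see \cite{BN}.

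\section{Special Domains}
\label{sec:special}

\subsection{Conventions}
Only the adjoint group of the Shimura datum will matter, so we call it $G$, and we write $X$ for $X^{+}$. Thus $S(\C)=\Gamma\backslash X$, where $\Gamma\subseteq G(\Q)^{+}$ is the image of a congruence subgroup of the original group. As in \cite[\S3.2]{Et}, $\Gamma$ is neat; in particular it is torsion-free and acts freely on $X$. For a reductive group $H$, let $\wt H$ be the simply connected cover of $H^{\der}$. The preimage $\wt\Gamma$ of $\Gamma$ in $\wt G(\Q)$ is a congruence subgroup. We fix a field $F_{0}\subseteq\overline{\Q}$ over which $S$ and all its special points are defined. All fields will contain $F_{0}$, and all field embeddings will fix it.

A point $x\in X^{m}$ has a Mumford--Tate group $\MT(x)\subseteq G^{m}$ and a \emph{special closure} $\spcl(x)=\MT(x)(\R)^{+}x$. Sets of this form are the \emph{special domains}, and $x$ is \emph{Hodge-generic} in $Y$ if $\spcl(x)=Y$. We use the following standard facts; see \cite{Mi,Mo} for the first three and \cite[Theorems 4.10, 4.13, 7.12]{PR} for the last.

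\begin{enumerate}[(S1)]
\item There are countably many special domains, and $\spcl(x)$ is the smallest one containing $x$. Each is a closed connected complex submanifold in which special points are dense. Products, non-empty intersections and coordinate projections of special domains are special, as are $X$ and the graphs of the elements of $G(\Q)^{+}$.
\item The Hodge-generic points of $Y$ have a common Mumford--Tate group $H_{Y}$, which is reductive and through which all points of $Y$ factor. We have $H_{X}=G$. The decomposition $H_{Y}^{\ad}=\prod H_{i}$ into $\Q$-simple groups induces a decomposition $Y=\prod X_{i}$ into Hermitian symmetric domains of positive dimension, and $\wt H_{Y}(\R)$ acts transitively on $Y$.
\item $p(Y)$ is a closed subvariety of $S^{m}$ defined over $F_{0}$.
\item Arithmetic subgroups of $\wt H_{Y}$ are Zariski dense and have finite covolume, and $\wt H_{Y}(\Q)$ is dense in $\wt H_{Y}(\Af)$.
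\end{enumerate}

\subsection{Special Maps and Simple Factors}

\begin{defi}
A map $f:Y\to X^{k}$ on a special domain is \emph{special} if its graph is a special domain. A special domain $Y$ is \emph{simple} if $H_{Y}^{\ad}$ has exactly one $\Q$-simple factor.
\end{defi}

By (S1), composites, tuples and restrictions of special maps are special, and so are inverses of special bijections. Moreover $\spcl(f(y))=f(\spcl(y))$, and two special maps which agree at a Hodge-generic point are equal.

\begin{lem}
\label{lem:simple}
\leavevmode
\begin{enumerate}[(a)]
\item Every special domain is in special bijection with a (possibly empty) product of simple domains.
\item Let $Y_{1},\dots,Y_{r}$ be simple, and let $Z\subsetneq\prod Y_{i}$ be a special domain which projects onto each $Y_{i}$. Then its projection to some $Y_{i}\times Y_{j}$ with $i\neq j$ is the graph of a bijection.
\item A special map $f:Y\to X^{k}$ induces a $\Q$-homomorphism $\phi_{f}:\wt H_{Y}\to\wt G^{k}$ such that $f(hy)=\phi_{f}(h)f(y)$ for $h\in\wt H_{Y}(\R)$.
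\end{enumerate}
\end{lem}
\begin{proof}
(a) Write $Y=\prod X_{i}$ as in (S2) and choose a special point $(e_{i})\in Y$. Let $f_{i}:Y\to Y$ keep the $i$th component and replace the $j$th by $e_{j}$ for all $j\ne i$. For Hodge-generic $y$, consider the image of $\MT(y,f_{i}(y))$ in $H_{Y}^{\ad}\times H_{Y}^{\ad}$. It maps onto the first factor, its two $H_{i}$-components agree, and its other components in the second factor lie in the tori $\MT(e_{j})$. Hence $\spcl(y,f_{i}(y))$ is the graph of $f_{i}$, and $\MT(f_{i}(y))^{\ad}=H_{i}$. So $(f_{i})_{i}:Y\to\prod f_{i}(Y)$ is the required bijection.

(b) A surjective coordinate projection $Z\to Y$ induces a surjection $H_{Z}\to H_{Y}$. It therefore identifies $H_{Y}^{\ad}$ with the product of some of the simple factors of $H_{Z}^{\ad}$, and $Y$ with the product of the corresponding factors of $Z$. Thus each $Y_{i}$ is one of the factors of $Z$. If these $r$ factors were distinct, $Z$ would be the whole product.

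(c) Apply the same observation to the graph $Z$ of $f$. As $Z\to Y$ is bijective, no factor is lost, and $\wt H_{Z}=\wt H_{Y}$. Now project to $G^{k}$ and lift to $\wt G^{k}$.
\end{proof}

The construction in (c) shows that special bijections identify the groups $\wt H_{Y}$ compatibly with the maps $\phi_{f}$, that $\phi_{gf}=g\phi_{f}g^{-1}$ for $g\in G(\Q)^{+}$, and that $\phi_{f}$ is trivial when $f$ is constant.

For $W\subseteq X^{m}$, let $\Gamma_{W}$ be the stabiliser of $W$ in $\Gamma^{m}$. For a special map $f$ on $Y\subseteq X^{m}$, put
\begin{equation*}
\Gamma_{f}:=\{\gamma\in\Gamma_{Y} : pf\gamma=pf\}.
\end{equation*}
Let $\Lambda_{Y}$ be the preimage of $\Gamma^{m}$ in $\wt H_{Y}(\Q)$, which is an arithmetic subgroup.

\begin{lem}
\label{lem:index}
The image of $\Lambda_{Y}$ and the groups $\Gamma_{f}$ have finite index in $\Gamma_{Y}$. If $y$ is Hodge-generic in $Y$, then $Y\cap\Gamma^{m}y=\Gamma_{Y}y$, and for $\gamma,\delta\in\Gamma_{Y}$ we have $pf(\gamma y)=pf(\delta y)$ if and only if $\Gamma_{f}\gamma=\Gamma_{f}\delta$.
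\end{lem}
\begin{proof}
$\Gamma_{Y}$ acts freely and properly discontinuously on $Y$ by isometries, and $\Lambda_{Y}\backslash Y$ has finite volume. So the image of $\Lambda_{Y}$ has finite index. The finite-index subgroup $\Lambda_{Y}\cap\phi_{f}^{-1}(\wt\Gamma^{k})$ maps into $\Gamma_{f}$. If $\gamma\in\Gamma^{m}$ and $\gamma y\in Y$, then $\gamma Y=\spcl(\gamma y)\subseteq Y$, with equality by dimension. Finally, if $pf(\gamma y)=pf(\delta y)$, then $f\gamma$ agrees at $y$ with a $\Gamma^{k}$-translate of $f\delta$, so they agree everywhere.
\end{proof}

\section{Galois Representations}
\label{sec:galois}

\subsection{Towers}
\label{subsec:towers}

\begin{defi}
Let $Y$ be a special domain and $F$ an algebraically closed field. The \emph{tower} $\wh Y(F)$ is the set of families $z=(z_{f})$ of points of $S(F)$, indexed by the special maps $f:Y\to X$, such that $(z_{f_{1}},\dots,z_{f_{k}})$ lies on the variety $p((f_{1},\dots,f_{k})(Y))$ for all $f_{1},\dots,f_{k}$. It carries the product topology, with $S(F)$ discrete. The entries indexed by the coordinate functions of $Y$ form the \emph{base point} $\pi(z)$. We call $z$ \emph{generic} if $\pi(z)$ lies on no $p(W)$ with $W\subsetneq Y$ special.
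\end{defi}

Field isomorphisms induce homeomorphisms of towers. A point of a tower has countably many coordinates, so it can always be moved into $\wh Y(\C)$ by a field embedding.

The points $\wh p(y):=(pf(y))_{f}$, for $y\in Y$, are dense in $\wh Y(\C)$. Such a point is generic exactly when $y$ is Hodge-generic, because $p(y)\in p(W)$ puts $y$ in a $\Gamma^{m}$-translate of $W$. A special bijection $Y\to Y'$ identifies the two towers by reindexing. It preserves genericity, as we see by approximating $z$ by some $\wh p(y)$ with the same base point on both sides.

The groups $\Gamma_{f}$ are closed under finite intersections and conjugation, so they define a profinite completion $\wh\Gamma_{Y}$ of $\Gamma_{Y}$. For Hodge-generic $y$, Lemma \ref{lem:index} shows that $\gamma\mapsto\wh p(\gamma y)$ extends to a homeomorphism
\begin{equation}
\label{eq:fibre}
\wh\Gamma_{Y}\xrightarrow{\ \sim\ }\Phi_{y}:=\pi^{-1}(p(y))\subseteq\wh Y(\C).
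\end{equation}
Each coordinate takes finitely many values on $\Phi_{y}$. Hence \emph{the coordinates of a generic point $z$ are algebraic over $F_{0}(\pi(z))$}.

\begin{lem}
\label{lem:product}
If $Y=Y_{1}\times\dots\times Y_{r}$ is a product of special domains, then the natural map $\wh Y(F)\to\prod\wh Y_{i}(F)$ is a homeomorphism.
\end{lem}
\begin{proof}
Given a special map $f$ on $Y$, we find special maps $f_{i}$ on $Y_{i}$ such that $pf(y_{1},\dots,y_{r})$ is determined by the points $pf_{i}(y_{i})$. The projection $p((f,f_{1},\dots,f_{r})(Y))\to\prod p(f_{i}(Y_{i}))$ is then bijective on complex points, hence on $F$-points, and these bijections provide a continuous inverse.

Choose $\Delta$ of finite index in $\Gamma_{Y_{1}}$ with $\Delta\times1\subseteq\Gamma_{f}$. For each special point $a$ of $Y_{2}\times\dots\times Y_{r}$, the map $f(\cdot,a)$ is special, and $pf(\cdot,a)$ is a regular map on the variety $\Delta\backslash Y_{1}$ by the theorems of Baily--Borel and Borel \cite[Theorems 3.12, 3.14]{Mi}. The relations $pf(y,a)=pf(y',a)$ are thus Zariski closed in $(\Delta\backslash Y_{1})^{2}$, so finitely many of them imply the rest. Let $f_{1}$ be the corresponding tuple of maps $f(\cdot,a)$. As special points are dense, $pf_{1}(y)=pf_{1}(y')$ implies $pf(y,\cdot)=pf(y',\cdot)$. Define the other $f_{i}$ in the same way, and change one variable at a time.
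\end{proof}

\subsection{Hecke Coordinates}

The \emph{Hecke coordinates} of a tower are those indexed by the maps $y\mapsto gy_{i}$, where $g\in G(\Q)^{+}$ and $y_{i}\in X$ is a coordinate of $y$. They give the system of varieties $Z^{V,i}_{\overline g}$ on which the representations of \cite[\S3.6]{Et} are defined. Let $\overline\Gamma$ be the completion of $\Gamma$ in the topology generated by the subgroups $\Gamma\cap g^{-1}\Gamma g$, and let $\overline\Gamma_{W}$ be the closure of $\Gamma_{W}$ in $\overline\Gamma^{m}$. For a special domain $Y$, the group $\overline\Gamma_{Y}$ is the one written $\overline{\Gamma^{V,i}}$ in \cite{Et}. The definition of the representations requires it to act freely on the Hecke coordinates of a generic fibre. As the varieties involved may be singular, we include a proof.

Let $K$ be the closure of $\wt\Gamma$ in $\wt G(\Af)$. By (S4) it is compact and open, and $K\cap\wt G(\Q)=\wt\Gamma$. Fix a non-empty finite set $P$ of primes such that $K=K_{P}\times\prod_{\ell\notin P}K_{\ell}$ and such that, for $\ell\notin P$, the group $G_{\Q_{\ell}}$ is quasi-split and $K_{\ell}$ contains the centre of $\wt G(\Q_{\ell})$. For $\ell\notin P$,
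\begin{equation}
\label{eq:bounded}
\text{an element of $G(\Q_{\ell})$ whose $\wt G(\Q_{\ell})$-conjugacy class is bounded is trivial.}
\end{equation}
Indeed, bounded polynomials are constant, so such an element commutes with every unipotent one-parameter subgroup, and these generate a Zariski dense subgroup of $G$.

\begin{lem}
\label{lem:hecke}
The groups $\Gamma_{f}$, with $f$ a Hecke coordinate, generate the topology induced on $\Gamma_{Y}$ by $\overline\Gamma^{m}$.
\end{lem}
\begin{proof}
These groups are clearly open in the induced topology. For the converse we can work with one coordinate at a time, so let $Y\subseteq X$. Suppose that $\gamma_{n}\in\Gamma_{Y}$ and that, for each $g\in G(\Q)^{+}$, we have $pg\gamma_{n}=pg$ on $Y$ for all large $n$. It suffices to show that a subsequence tends to $1$ in $\overline\Gamma$.

The group generated by a neat element has connected Zariski closure. By Lemma \ref{lem:index} applied to $gY$, an element of $g^{-1}\Gamma g$ which stabilises $Y$ has a positive power in $H_{Y}^{\der}$, and so lies in $H_{Y}^{\der}$ itself. For large $n$, the element $\gamma_{n}$ agrees on $Y$ with some $\delta\in g^{-1}\Gamma g$. Then $\gamma_{n}\delta^{-1}\in H_{Y}^{\der}(\Q)$ fixes a Hodge-generic point, so it belongs to the finite centre $C$ of $H_{Y}^{\der}$. Passing to a subsequence, we may assume that $\gamma_{n}$ converges to some $a\in G(\Af)$, and that for each $g$ there is $c_{g}\in C$ with
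\begin{equation*}
c_{g}^{-1}\gamma_{n}\in g^{-1}\Gamma g\quad\text{for all large $n$.}
\end{equation*}
We have $c_{1}\in C\cap\Gamma=1$, and we must show that every $c_{g}$ is $1$.

For $\ell\notin P$ let $\Delta_{\ell}=\wt G(\Q)\cap K\wt G(\Q_{\ell})$. This group is dense in $\wt G(\Q_{\ell})$ and is normalised by $\Gamma$. Let $\Gamma^{\ell}\subseteq G(\Q)^{+}$ be the product of $\Gamma$ with the image of $\Delta_{\ell}$. For $\ell\neq\ell'$ the intersection $\Delta_{\ell}\cap\Delta_{\ell'}$ is $\wt\Gamma$, the full preimage of $\Gamma$, and so $\Gamma^{\ell}\cap\Gamma^{\ell'}=\Gamma$. Therefore, given $g$, we have $C\cap g^{-1}\Gamma^{\ell}g=1$ for almost all $\ell$. For such $\ell$ and any $u$ in the image of $\Delta_{\ell}$,
\begin{equation*}
c_{g}^{-1}c_{ug}\in (g^{-1}\Gamma g)(g^{-1}u^{-1}\Gamma ug)\subseteq g^{-1}\Gamma^{\ell}g,
\end{equation*}
so $c_{ug}=c_{g}$. Hence $u(gc_{g}^{-1}a_{\ell}g^{-1})u^{-1}$ lies in the compact closure of $\Gamma$ in $G(\Q_{\ell})$ for all these $u$. By (\ref{eq:bounded}), $c_{g}=a_{\ell}$. This holds for almost all $\ell$, so $c_{g}=c_{1}=1$.
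\end{proof}

Thus, under (\ref{eq:fibre}), forgetting all but the Hecke coordinates becomes a continuous surjective homomorphism $\wh\Gamma_{Y}\to\overline\Gamma_{Y}$. Left translation by an element of $\Gamma_{Y}$ permutes the Hecke coordinates, so it commutes with field automorphisms. The latter therefore act on $\overline\Gamma_{Y}$ by right translations, through a homomorphism
\begin{equation*}
\rho_{y}:\Aut(\C/F_{0}(p(y)))\to\overline\Gamma_{Y}.
\end{equation*}
It factors continuously through the absolute Galois group of $F_{0}(p(y))$, so its image is closed. The Galois orbits are the cosets of the image.

\subsection{The Finite-Index Conditions}

The \emph{special locus} of $x\in X^{m}$ over $A\subseteq X$ is the smallest set containing $x$ of the form $\{x' : (x',a)\in Z\}$, with $Z$ a special domain and $a$ a tuple from $A$.

\begin{defi}[{\cite[\S8.2]{Et}}]
Let $x$ range over the tuples of non-special points of $X$ lying in distinct $G(\Q)^{+}$-orbits.
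\begin{description}
\item[FIC1] The image of $\rho_{x}$ has finite index in $\overline\Gamma_{\spcl(x)}$.
\item[FIC2] Suppose that $F\subseteq\C$ is algebraically closed, no $p(x_{i})$ lies in $S(F)$, and $L=F(p(x))$ has transcendence degree $1$ over $F$. Then $\rho_{x}(\Aut(\C/L))$ is a subgroup of finite index in $\overline\Gamma_{W}$, where $W$ is the special locus of $x$ over $p^{-1}(S(F))$.
\end{description}
\end{defi}

\begin{remark}
The base of the special locus in FIC2 is not displayed in \cite{Et}. The condition is introduced there to express homogeneity over a model, and we have written that model as the base. The empty base would not do. If $S$ is the square of a modular curve and exactly one component of a Hodge-generic point is $F$-rational, then $\Aut(\C/L)$ acts trivially on the corresponding factor of $\overline\Gamma$. In any case, our proof of categoricity uses only FIC1.
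\end{remark}

We will use FIC1 in the following form.

\begin{prop}
\label{prop:open}
Assume FIC1. Let $F$ be an algebraically closed field with transcendence basis $B$, and let $z\in\wh Y(F)$ be generic. Then the orbit of $z$ under $\Aut(F/F_{0}(B))$ is a neighbourhood of $z$.
\end{prop}
\begin{proof}
We may assume that $Y$ is not a point. We first arrange that $\wh\Gamma_{Y}\to\overline\Gamma_{Y}$ has finite kernel.

Let $N=\bigcap g^{-1}Kg$, with $g$ ranging over $G(\Q)^{+}$. By (S4) this group is normal in $\wt G(\Af)$. It is a product $N_{P}\times\prod_{\ell\notin P}N_{\ell}$, and $N_{\ell}$ is the centre of $\wt G(\Q_{\ell})$ by (\ref{eq:bounded}). So for a $\Q$-homomorphism $\phi:\wt H_{Y}\to\wt G$, the group $\phi^{-1}(N)\subseteq\wt H_{Y}(\Af)$ depends only on the $\wt G(\Q_{\ell})$-conjugacy classes of $\phi$ for $\ell\in P$; any one of them determines the preimage of the centre. There are finitely many such classes. Indeed, by Whitehead's lemma the $\wt G$-orbits on the variety of homomorphisms $\mathrm{Lie}\,\wt H_{Y}\to\mathrm{Lie}\,\wt G$ are open \cite{NR}, hence finite in number, and the $\Q_{\ell}$-points of a homogeneous space form finitely many orbits \cite[III, \S4.4]{Se}.

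Choose finitely many special maps $f:Y\to X$, including the coordinate functions, which realise all the groups $\phi_{f}^{-1}(N)$. Discard the constant ones and keep one from each $G(\Q)^{+}$-orbit. The remaining maps define a special bijection, and we replace $Y$ by its image. Now FIC1 applies to the Hodge-generic points of $Y\subseteq X^{m}$, and
\begin{equation}
\label{eq:core}
\phi_{\mathrm{id}}^{-1}(N^{m})\subseteq\phi_{f}^{-1}(K)\quad\text{for every special }f:Y\to X.
\end{equation}
An element $\lambda\in\Lambda_{Y}$ with $\phi_{f}(\lambda)\in K$ maps into $\Gamma_{f}$. Hence $\Lambda_{Y}\to\wh\Gamma_{Y}$ extends continuously to the closure of $\Lambda_{Y}$ in $\wt H_{Y}(\Af)$, and the image of this compact group has finite index by Lemma \ref{lem:index}. If an element $\lambda$ of the closure becomes trivial in $\overline\Gamma_{Y}$, then $\phi_{\mathrm{id}}(\lambda)\in N^{m}$, and by (\ref{eq:core}) $\lambda$ is already trivial in $\wh\Gamma_{Y}$. So the kernel of $\wh\Gamma_{Y}\to\overline\Gamma_{Y}$ meets a subgroup of finite index trivially, and is finite.

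Let $k=F_{0}(\pi(z))$. An embedding $\overline k\to\C$ identifies the fibre of $\pi$ through $z$ with some $\Phi_{y}$. By FIC1 and the finiteness of the kernel, $\mathrm{Gal}(\overline k/k)$ has finitely many orbits on this fibre. The field $k(B)$ is purely transcendental over a finitely generated extension of $k$, so $k(B)\cap\overline k$ is finite over $k$, and $\Aut(F/k(B))$ induces an open subgroup of $\mathrm{Gal}(\overline k/k)$. Its orbits on the fibre are compact and finite in number, hence open. The fibre itself is open in $\wh Y(F)$.
\end{proof}

\section{Shimura Structures and Their Bases}
\label{sec:structures}

We use the language of \cite[\S4]{Et}. A structure $\mathbf q=\langle D,F,q\rangle$ has a \emph{domain} $D$, with a function for each $g\in G(\Q)^{+}$ and a relation $Y(D)\subseteq D^{m}$ for each special domain $Y\subseteq X^{m}$. It also has a field $F$ with constants for $F_{0}$, and a map $q:D\to S(F)$. The standard example is $\mathbf p=\langle X,\C,p\rangle$. The theory $\Tp\subseteq\mathrm{Th}(\mathbf p)$ says that $D$ is elementarily equivalent to $X$, that $F$ is an algebraically closed extension of $F_{0}$, and that
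\begin{equation}
\tag{SS}
q(Y(D))=p(Y)(F)\quad\text{for every special domain }Y.
\end{equation}
The \emph{standard fibres condition} SF says that any two points of $D$ with the same image under $q$ lie in the same $\Gamma$-orbit. The class $\Kp$ consists of the models of $\mathrm{Th}(\mathbf p)$ and SF whose field has infinite transcendence degree. It is \emph{$\kappa$-categorical} if any two of its members of cardinality $\kappa$ are isomorphic.

Let $\mathbf q\models\Tp$. Special maps can be evaluated in $D$. By (S1), for every tuple $y$ in $D$ there is a smallest special domain $Y$ with $y\in Y(D)$, which we again call $\spcl(y)$. Condition SS says precisely that
\begin{equation}
\label{eq:dense}
\wh q:Y(D)\to\wh Y(F),\quad y\mapsto(qf(y))_{f},\quad\text{is well defined and has dense image.}
\end{equation}
If $\wh q(y)$ is generic in $\wh Y(F)$, then $\spcl(y)=Y$. The converse holds under SF, because then $q(y)\in p(W)$ puts $y$ in a $\Gamma^{m}$-translate of $W(D)$. When $Y$ is not mentioned, $\wh q(y)$ is taken in the tower of $\spcl(y)$.

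\subsection{Bases}

\begin{defi}
A tuple $y$ in $D$ is \emph{simple} if $\spcl(y)$ is simple. Two tuples are \emph{equivalent} if a special bijection between their special closures takes one to the other. A \emph{basis} of $D$ is a set of representatives for the equivalence classes of simple tuples.

A family of tuples is \emph{free} if $\spcl(y_{1},\dots,y_{r})=\prod\spcl(y_{i})$ for all its finite subfamilies. It \emph{generates} the substructure of $D$ consisting of the elements $f(y_{1},\dots,y_{r})$ with $f$ special and $r\geq0$.
\end{defi}

\begin{lem}
\label{lem:basis}
Let $\mathbf q,\mathbf q'\models\Tp$.
\begin{enumerate}[(a)]
\item A family of simple tuples is free if and only if its members are pairwise inequivalent.
\item Given a basis of $D$, every tuple in $D$ is equivalent to a finite subfamily $(y_{1},\dots,y_{r})$ of it. In particular, a basis generates $D$.
\item Let $(y_{\alpha})$ and $(y'_{\alpha})$ be free families in $D$ and $D'$ with $\spcl(y_{\alpha})=\spcl(y'_{\alpha})$. Then $y_{\alpha}\mapsto y'_{\alpha}$ extends to an isomorphism $\xi$ between the substructures they generate. If an embedding $\sigma$ of an algebraically closed subfield of $F$ into $F'$ takes each $\wh q(y_{\alpha})$ to $\wh q'(y'_{\alpha})$, then $q'\xi=\sigma q$.
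\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemma \ref{lem:simple}(b), applied to $\spcl(y_{1},\dots,y_{r})$. Part (b) follows from (a) and Lemma \ref{lem:simple}(a). For (c), let $y$ and $y'$ be corresponding finite subfamilies, with common special closure $Y$. For a special map $f$ on $Y$ and a special domain $W$,
\begin{equation*}
f(y)\in W(D)\iff f(Y)\subseteq W\iff f(y')\in W(D').
\end{equation*}
Equality and the graphs of the elements of $G(\Q)^{+}$ are among the $W$, so $\xi(f(y)):=f(y')$ is a well-defined isomorphism. By Lemma \ref{lem:product}, $\sigma$ is defined on $\wh q(y)$ and takes it to $\wh q'(y')$. This is the last assertion.
\end{proof}

\subsection{Completeness}
The next result is needed only for the necessity of FIC1.

\begin{prop}
\label{prop:complete}
$\Tp$ is complete.
\end{prop}
\begin{proof}
Let $\mathbf q$ and $\mathbf q'$ be $\aleph_{1}$-saturated models. Consider the partial isomorphisms $(\xi,\sigma)$ given by Lemma \ref{lem:basis}(c), for finite free families $(y_{i})$, $(y'_{i})$ of simple tuples and for $\sigma$ with countable domain. The empty families and an embedding of $\overline{F_{0}}$ give one. We show that they have the back-and-forth property. By saturation, $\sigma$ extends to any countably many further elements of $F$. By Lemma \ref{lem:basis}(b) and symmetry, it remains to add a simple tuple $u$ which is inequivalent to the $y_{i}$.

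Let $Y=\spcl(u)$ and extend $\sigma$ to the coordinates of $\wh q(u)$. We need $u'\in Y(D')$ which satisfies $\wh q'(u')=\sigma\wh q(u)$, lies in no proper special subdomain of $Y$, and differs from the countably many tuples equivalent to some $y'_{i}$. By saturation it is enough to find infinitely many $u'\in Y(D')$ which satisfy $q'f(u')=\sigma qf(u)$ for one special map $f:Y\to X^{k}$ and avoid finitely many special domains $W_{j}\subsetneq Y$.

By SS the equation has a solution $v$, and all of $\Gamma_{f}v$ consists of solutions. Choose a point $a\in\spcl(v)\subseteq Y$. If $\gamma v\in W_{j}(D')$, then $\gamma a\in W_{j}$. The set of $h\in\wt H_{Y}$ such that $ha$ factors through $H_{W_{j}}$ is Zariski closed, and it is proper because $ha$ can be Hodge-generic in $Y$. By (S4) and Lemma \ref{lem:index}, infinitely many $\gamma\in\Gamma_{f}$ satisfy $\gamma a\notin\bigcup W_{j}$. As $\Gamma$ acts freely on $D'$, the corresponding tuples $\gamma v$ are distinct.
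\end{proof}

\section{A Necessary Condition for Categoricity}
\label{sec:necessary}

\begin{prop}
\label{prop:necessary}
If $\Kp$ is $\aleph_{0}$-categorical, then FIC1 holds.
\end{prop}
\begin{proof}
Let $x\in X^{m}$ and $Y=\spcl(x)$. Take a countable $\mathbf q\prec\mathbf p$ which contains $x$ and has infinite transcendence degree, so that $\mathbf q\in\Kp$. Choose a basis of $D$, and replace the finite subfamily equivalent to $x$ by the single tuple $x$. The result is a free generating family, and it remains so if $x$ is replaced by $\gamma x$ with $\gamma\in\Gamma_{Y}$. Lemma \ref{lem:basis}(c) therefore gives automorphisms $\theta_{\gamma}$ of $D$ with
\begin{equation*}
\theta_{\gamma}(f(x,u))=f(\gamma x,u),
\end{equation*}
where $f$ is special and $u$ consists of other members of the family.

By Lemma \ref{lem:product} and (\ref{eq:fibre}), for each tuple $d$ in $D$ the map $\gamma\mapsto q(\theta_{\gamma}d)$ extends to a locally constant function on $\wh\Gamma_{Y}$. Write $q^{\gamma}(d)$ for its value at $\gamma\in\wh\Gamma_{Y}$. By continuity, $q^{\gamma}(\theta_{\delta}d)=q^{\delta\gamma}(d)$ for $\delta\in\Gamma_{Y}$. Given $d$, choose $\delta,\epsilon\in\Gamma_{Y}$ close to $\gamma$ and $\gamma^{-1}$ respectively. Then
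\begin{equation*}
q^{\gamma}(d)=q(\theta_{\delta}d)\qquad\text{and}\qquad q(d)=q^{\gamma}(\theta_{\epsilon}d).
\end{equation*}
These two equations show that $\mathbf q^{\gamma}=\langle D,F,q^{\gamma}\rangle$ satisfies SS, and the first, applied to pairs, shows that it satisfies SF. So $\mathbf q^{\gamma}\in\Kp$ by Proposition \ref{prop:complete}.

As $\gamma$ varies, $\wh{q^{\gamma}}(x)$ runs through $\Phi_{x}$. An isomorphism $(\xi,\sigma):\mathbf q^{\gamma}\to\mathbf q$ takes this point to $\wh q(\xi x)$, for which there are countably many possibilities, and $\sigma$ extends to $\C$. Hence $\Aut(\C/F_{0}(p(x)))$ has countably many orbits on $\Phi_{x}$. The image of $\rho_{x}$ is thus a closed subgroup of countable index in a profinite group, and by Baire's theorem the index is finite.
\end{proof}

\section{Categoricity Via Commutators}
\label{sec:sufficient}

\subsection{Open Orbits}

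Let $F$ be an algebraically closed field with transcendence basis $B$. The \emph{support} of a generic point $z$ of a tower is the smallest $s\subseteq B$ such that $\pi(z)$ is algebraic over $F_{0}(s)$. It is finite, and all coordinates of $z$ are algebraic over $F_{0}(s)$. For finite $s\subseteq B$, put
\begin{equation*}
\mathcal G_{s}:=\left\{\sigma\in\Aut(F/F_{0}(B)) : \sigma\text{ fixes }\overline{F_{0}(B\setminus\{t\})}\text{ pointwise for each }t\in s\right\}.
\end{equation*}
This group fixes every generic point whose support does not contain $s$.

\begin{prop}
\label{prop:key}
Assume FIC1. Let $Y=Y_{1}\times\dots\times Y_{r}$ be a product of simple domains, and let $z=(z_{1},\dots,z_{r})\in\wh Y(F)$ be generic. If the support of each $z_{i}$ contains $s$, then $\mathcal G_{s}z$ is a neighbourhood of $z$.
\end{prop}
\begin{proof}
We use induction on $|s|$, for all $F$, $B$, $Y$ and $z$ at once. The case $s=\emptyset$ is Proposition \ref{prop:open}. Let $t\in s$ and $s'=s\setminus\{t\}$. Adjoin a new variable $t^{*}$, and let $F^{*}=\overline{F(t^{*})}$ and $B^{*}=B\cup\{t^{*}\}$. Write $\mathcal G^{*}_{s'}$ for the group defined by $F^{*}$, $B^{*}$ and $s'$. Choose an automorphism $\tau$ of $F^{*}$ which exchanges $t$ and $t^{*}$ and fixes $E=\overline{F_{0}(B\setminus\{t\})}$ pointwise.

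The point $(z,\tau z)$ is generic in the tower of $Y\times Y$. To see this, embed its coordinates in $\C$ and lift the base points of $z_{i}$ and $\tau z_{i}$ to simple tuples $y_{i},y^{*}_{i}\in Y_{i}$. Since $z$ and $\tau z$ are generic, the $y_{i}$ are pairwise inequivalent, and so are the $y^{*}_{i}$. Equivalent tuples have interalgebraic images under $p$, by \S\ref{subsec:towers}. But $t$ belongs to the support of $z_{i}$ and not to that of $\tau z_{j}$, so $y_{i}$ is not equivalent to $y^{*}_{j}$. By Lemma \ref{lem:basis}(a) the $2r$ tuples form a free family, as required.

By induction, for every $w\in\wh Y(F)$ close enough to $z$ there is $\sigma\in\mathcal G^{*}_{s'}$ with $\sigma(z,\tau z)=(w,\tau z)$. Consider
\begin{equation*}
\eta=\sigma\tau^{-1}\sigma^{-1}\tau.
\end{equation*}
As $\sigma$ fixes $\tau z$, we have $\eta z=\sigma z=w$. As $\tau$ permutes $B^{*}$ and fixes $s'$ pointwise, it normalises $\mathcal G^{*}_{s'}$, so $\eta\in\mathcal G^{*}_{s'}$. As $\sigma E=E$ and $\tau$ is the identity on $E$, the commutator $\eta$ is the identity on $E$. Finally $\eta$ fixes $B$, so it preserves $F$. Its restriction to $F$ is an element of $\mathcal G_{s}$ taking $z$ to $w$.
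\end{proof}

The case $|s|=1$ gives the second finite-index condition.

\begin{cor}
\label{cor:fic2}
FIC1 implies FIC2.
\end{cor}
\begin{proof}
Let $x$, $F$ and $L$ be as in FIC2, and let $A=p^{-1}(S(F))$. By \S\ref{subsec:towers}, $A$ is closed under special maps. By Lemma \ref{lem:basis}(b), we can write $x=f(u,y)$ for a special bijection $f:U\times Y\to\spcl(x)$, where $u$ consists of basis members lying in $A$ and $y=(y_{1},\dots,y_{r})$ consists of basis members not lying in $A$.

The special locus of $x$ over $A$ is $W=f(\{u\}\times Y)$. Indeed, this set has the required form. Any tuple $a$ from $A$ is generated by basis members lying in $A$, so by freeness $\spcl(a,u,y)=\spcl(a,u)\times Y$. Hence every special relation between $x$ and $a$ holds throughout $W$. If $\gamma\in\Gamma^{m}$ and $\gamma x\in W$, then $W\subseteq\gamma^{-1}W$ by minimality, with equality by dimension. So $W\cap\Gamma^{m}x=\Gamma_{W}x$.

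Choose a transcendence basis of $\C$ which contains a transcendence basis of $F$ and some $t\in L\setminus F$. Then $t$ is in the support of each $\wh p(y_{i})$, and $\mathcal G_{\{t\}}\subseteq\Aut(\C/F)$. The closure of $\wh p(W)$ is $\{\wh p(u)\}\times\wh Y(\C)$. It is stable under $\Aut(\C/F)$, and by Proposition \ref{prop:key} the orbit of $\wh p(x)$ is a neighbourhood of $\wh p(x)$ in it. Its intersection with $\Phi_{x}$ is the closure of $\wh p(\Gamma_{W}x)$. Therefore the closed group $\rho_{x}(\Aut(\C/L))$ lies in $\overline\Gamma_{W}$ and contains a subgroup of finite index in $\Gamma_{W}$.
\end{proof}

\subsection{Conclusions}

\begin{thm}
\label{thm:iso}
Assume FIC1. Any two models $\mathbf q$ and $\mathbf q'$ of $\Tp$ and SF whose fields have the same transcendence degree are isomorphic.
\end{thm}
\begin{proof}
Choose transcendence bases $B$ of $F$ and $B'$ of $F'$, and a basis $(y_{\alpha})$ of $D$. Put $Y_{\alpha}=\spcl(y_{\alpha})$ and $z_{\alpha}=\wh q(y_{\alpha})$. By freeness and SF, every finite subfamily of $(z_{\alpha})$ is generic in the corresponding product of towers. By SF again, each finite subset of $B$ is the support of $z_{\alpha}$ for only countably many $\alpha$. Well-order the finite subsets of $B$ so that smaller sets come first. Order the indices $\alpha$ by support, and in order type at most $\omega$ within each support. Then \emph{each $z_{\alpha}$ has only finitely many predecessors whose support contains its own.}

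Let $L_{\alpha}$ be the field generated over $F_{0}(B)$ by the coordinates of the $z_{\beta}$ with $\beta<\alpha$. We claim that the orbit $O_{\alpha}$ of $z_{\alpha}$ under $\Aut(F/L_{\alpha})$ is a neighbourhood of $z_{\alpha}$. Let $s$ be the support of $z_{\alpha}$, and let $z$ be the finite tuple of predecessors whose support contains $s$. By Proposition \ref{prop:key}, for every $w$ near $z_{\alpha}$ some element of $\mathcal G_{s}$ takes $(z,z_{\alpha})$ to $(z,w)$. Since $\mathcal G_{s}$ fixes all the other predecessors, the claim follows.

Starting from a bijection $B\to B'$, we construct an increasing chain of embeddings $\sigma_{\alpha}:L_{\alpha}\to F'$, and tuples $y'_{\alpha}\in Y_{\alpha}(D')$ such that $\sigma_{\alpha+1}z_{\alpha}=\wh q'(y'_{\alpha})$. At limit stages we take unions. Given $\sigma_{\alpha}$, extend it to an isomorphism $\psi:F\to F'$. The set $\psi O_{\alpha}$ has non-empty interior in $\wh Y_{\alpha}(F')$, so by (\ref{eq:dense}) there are $\eta\in\Aut(F/L_{\alpha})$ and $y'_{\alpha}\in Y_{\alpha}(D')$ with $\psi\eta z_{\alpha}=\wh q'(y'_{\alpha})$. Let $\sigma_{\alpha+1}$ be the restriction of $\psi\eta$.

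Extend the union of the chain to an isomorphism $\sigma:F\to F'$. Since $\sigma$ preserves genericity, the family $(y'_{\alpha})$ is free and $\spcl(y'_{\alpha})=Y_{\alpha}$. Lemma \ref{lem:basis} gives an embedding $\xi:D\to D'$ with $q'\xi=\sigma q$. Its image is $\Gamma$-stable and meets every fibre of $q'$, so by SF it is all of $D'$.
\end{proof}

The equivalence of (a) and (c) below is \cite[Theorem 8.7]{Et}.

\begin{thm}[Categoricity Theorem]
\label{thm:main}
For a Shimura variety $p:X^{+}\to S(\C)$ as in \S\ref{sec:special}, the following are equivalent:
\begin{enumerate}[(a)]
\item FIC1 and FIC2 hold.
\item FIC1 holds.
\item $\Kp$ is $\kappa$-categorical for every infinite cardinal $\kappa$.
\item $\Kp$ is $\aleph_{0}$-categorical.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (a) and (b) are equivalent by Corollary \ref{cor:fic2}. A member of $\Kp$ has countable fibres, so its cardinality is the transcendence degree of its field. Hence (b) implies (c) by Theorem \ref{thm:iso}. Clearly (c) implies (d), and (d) implies (b) by Proposition \ref{prop:necessary}.
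\end{proof}

\section{Further Remarks}

\subsection{Isomorphisms Over the Algebraic Points}
In Theorem \ref{thm:iso} we can prescribe an isomorphism $(\xi_{0},\sigma_{0})$ between the substructures lying over $S(\overline{F_{0}})$. Put $y'_{\alpha}=\xi_{0}(y_{\alpha})$ when the support is empty, and run the rest of the induction over $\overline{F_{0}}(B)$. This is possible because $\mathcal G_{s}$ fixes $\overline{F_{0}}$ whenever $s\neq\emptyset$. Compare the relative statement \cite[Theorem 9.12]{Et}.

\subsection{Why the Towers Use All Special Maps}
The Hecke coordinates of a point need not determine its other coordinates. In the Siegel space of degree $2$, let $Y$ consist of the scalar matrices, and let $f(\mathrm{diag}(\omega,\omega))=\mathrm{diag}(\omega,i)$. Here $\wt H_{Y}=\mathrm{SL}_{2}$. For large $\ell$, the element $-1\in\mathrm{SL}_{2}(\mathbb Z_{\ell})$ is sent to the centre of $\mathrm{Sp}_{4}$ by $\phi_{\mathrm{id}}$, but not by $\phi_{f}$. So it fixes all the Hecke coordinates of a generic point, while by Lemma \ref{lem:hecke} for $f(Y)$ it moves the coordinate indexed by some $gf$. This is the reason for changing $Y$ in the proof of Proposition \ref{prop:open}.

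\end{document}
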